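\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Tr}{Tr}

\keywords{Monogenicity, pure cubic fields, square-free values, function fields}
\subjclass[2020]{Primary: 11R16, 11R58. Secondary: 11D25, 11N32}

\begin{document}
\title{Monogenic pure cubics by the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a square-free integer $k\geq 2$. Aygin and Nguyen bounded the number of square-free $m\leq N$, coprime to $k$, for which $\Q(\sqrt[3]{k^2m})$ is monogenic. Their proof uses the Chebotarev density theorem, an upper bound sieve, and Hooley's theorem on square-free values of cubics. We replace all three by short elementary arguments built on one pigeonhole lemma, and show that this number is $\gg N^{1/3}$ and $\ll N/(\log N)^{1/3}$. The same lemma recovers their bound $O(N^{1/3+\epsilon})$ under ABC. Over a finite field of order $q$ prime to $3$, it shows that the analogous count has exact order $q^{N/3}$, which answers one of their questions.
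\end{abstract}

\maketitle

\section{Introduction}

A number field is monogenic when its ring of integers is generated, as a ring, by one element. Deciding this amounts to solving an index form equation; see \cite{Gaa19} for an account of the subject. For cubic fields the equation is a Thue equation. It can fail to be soluble for local reasons, and also for global ones \cite{ABS}.

This paper concerns the pure cubic fields $\Q(\sqrt[3]{k^2m})$ with $k$ fixed and $m$ varying. Bardestani \cite{Bar} considered the case where $k=1$ and $m$ is prime, and Aygin and Nguyen \cite{AN21} obtained upper and lower bounds for the number of monogenic fields in each family. Related density results in higher degree are due to Nguyen-Dang \cite{ND26}. All of these papers use the Chebotarev density theorem. Our aim is to prove the theorems of \cite{AN21} by much simpler means.

The families split into two types according to the following classical result \cite[pp.~35--36]{Mar18}.

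\begin{theorem}[Dedekind]\label{thm:Dedekind}
Let $k,m$ be coprime square-free positive integers with $km>1$, and put $\alpha=\sqrt[3]{k^2m}$ and $\beta=\alpha^2/k$. The ring of integers of $\Q(\alpha)$ has the $\Z$-basis
\begin{itemize}
\item $1,\ \alpha,\ \beta$, if $k^2m\not\equiv\pm1$ mod $9$;
\item $1,\ \alpha,\ (k+\sigma k\alpha+\beta)/3$, if $k^2m\equiv\sigma$ mod $9$ with $\sigma=\pm1$.
\end{itemize}
\end{theorem}

Given a square-free $k\geq1$, consider the square-free $m>0$, coprime to $k$, for which $\Q(\sqrt[3]{k^2m})$ is monogenic. As in \cite{AN21}, let $\cS_k$ consist of those with $k^2m\not\equiv\pm1$ mod $9$, and let $\cT_k$ consist of the others. Every square-free $m>0$ with $m\not\equiv\pm1$ mod $9$ lies in $\cS_1$, and $\cT_k$ is empty when $3\mid k$. The main theorem covers all remaining cases.

\begin{theorem}\label{thm:main}
Let $k$ be a square-free positive integer, and let $\cA$ be either $\cS_k$ with $k\geq2$ or $\cT_k$ with $3\nmid k$. As $N\to\infty$,
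$$N^{1/3}\ll_k|\cA\cap[1,N]|\ll_k\frac{N}{(\log N)^{1/3}}.$$
In particular, $\cA$ has density zero.
\end{theorem}

\begin{theorem}\label{thm:abc}
If the ABC Conjecture is true, then for $\cA$ as above and every $\epsilon>0$ we have $|\cA\cap[1,N]|\ll_{k,\epsilon}N^{1/3+\epsilon}$.
\end{theorem}

\begin{remark}
These are Theorems 1.2 and 1.3 of \cite{AN21}, except that the exponent of $\log N$ there is $1/3-\epsilon$. The $\epsilon$ could also be removed by using an error term in the Chebotarev density theorem.
\end{remark}

We turn to function fields. Let $F$ be a finite field with $q$ elements and characteristic $p\neq3$. A finite extension of $F(t)$ is monogenic when the integral closure of $F[t]$ in it is generated by one element as an $F[t]$-algebra. For a monic square-free $g\in F[t]$, let $\cU_g$ be the set of square-free $h\in F[t]$, coprime to $g$, for which $F(t,\sqrt[3]{g^2h})$ is monogenic.

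\begin{theorem}\label{thm:ff}
If $g\in F[t]$ is monic, square-free and non-constant, then as $N\to\infty$,
$$q^{N/3}\ll_{F,g}|\{h\in\cU_g:\deg h\leq N\}|\ll_{F,g}q^{N/3}.$$
\end{theorem}

\begin{remark}
The upper bound in \cite[Theorem~1.7]{AN21} is $O(N^2q^{N/3})$. Theorem~\ref{thm:ff} answers \cite[Question~4.1(b)]{AN21} affirmatively.
\end{remark}

We now describe the proofs and their sources. From \cite{AN21} we keep the reduction to an equation $kX^3-mY^3=c$, the use of this equation modulo $m$ for the upper bound, and the choice $Y=1$ for the lower bound. We also keep their way of counting small solutions, and their removal of $p$-th powers in characteristic $p$.

After the reduction, the difficulty of Theorem~\ref{thm:main} lies in results that \cite{AN21} quotes. The upper bound there needs the Chebotarev density theorem, the prime number theorem and a sieve. The lower bound needs Hooley's theorem \cite{Hoo67,Hoo68} on square-free values of cubics, which strengthens work of Erd\H{o}s \cite{Erd53}. We use none of these. Apart from Theorem~\ref{thm:Dedekind} and basic algebra, we quote only Chebyshev's estimate $\sum_{p\leq x}\log p\ll x$, also in the form $\pi(x)\ll x/\log x$.

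Both bounds come from Lemma~\ref{lem:pigeon}, which is the pigeonhole argument familiar from the finiteness of the class number. For the upper bound we combine it with the standard device of weighting $m$ by $\log m$ (see \cite[Chapter~0]{HT88}). For the lower bound we use it to extract a square factor from $n-\theta$ in a cubic field $\Q(\theta)$. Such factorizations go back to Nair \cite{Nai76}, and they are followed by the determinant method in \cite{HB13,Reu15,OAI26}. Here they are followed by the computation of a single trace, in Proposition~\ref{prop:large}. We have not found this step in the literature. It is related to the repulsion between integral points on quadratic twists, which Helfgott \cite{Hel04} applied to square-free values and which Chan \cite{Cha} used within a coset of $2E(\Q)$. In $F[t]$, large square factors are excluded by differentiation, an idea found in \cite{Ram92,Poo03}.

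\section{The number field case}

Fix $k$ and $\cA$ as in Theorem~\ref{thm:main}. Put $c=1$ if $\cA=\cS_k$ and $c=9$ if $\cA=\cT_k$. Implied constants may depend on $k$, and in this section $p$ denotes a prime. The value $m=1$ has no effect on our estimates, and we ignore it.

\begin{proposition}\label{prop:thue}
Let $m>1$ be square-free and coprime to $k$, and suppose that $m$ satisfies the condition modulo $9$ in the definition of $\cA$. Then $m\in\cA$ if and only if there are $X,Y\in\Z$ with
\begin{equation}\label{eq:thue}
kX^3-mY^3=c.
\end{equation}
\end{proposition}

\begin{proof}
We have $\alpha^2=k\beta$, $\beta^2=m\alpha$ and $\alpha\beta=km$. So for $\xi=w+u\alpha+v\beta$ with $u,v,w\in\Q$, the determinant of $1,\xi,\xi^2$ with respect to $1,\alpha,\beta$ is $ku^3-mv^3$. An algebraic integer $\xi$ generates the ring of integers exactly when this equals, up to sign, the determinant of Dedekind's basis. The sign can be changed by replacing $\xi$ with $-\xi$. This settles the case $c=1$.

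If $c=9$, Dedekind's basis has determinant $1/3$. The pairs $(u,v)$ that come from algebraic integers are the pairs $(X/3,Y/3)$ with $X,Y\in\Z$ and $X\equiv\sigma kY$ mod $3$. The condition $ku^3-mv^3=1/3$ becomes \eqref{eq:thue}. Moreover \eqref{eq:thue} implies the congruence, since $k^2\equiv1$ and $m\equiv\sigma$ mod $3$.
\end{proof}

Put $a=ck^2$, which is not a cube. Equation \eqref{eq:thue} can be written
\begin{equation}\label{eq:monic}
(kX)^3-a=k^2mY^3.
\end{equation}
Let $\rho(d)$ be the number of solutions of $n^3\equiv a$ mod $d$. This function is multiplicative, and $\rho(p)\leq3$.

Let $\theta=\sqrt[3]{a}$ and $R=\Z[\theta]$. Write $\xi_1,\xi_2,\xi_3$ for the images of $\xi\in\Q(\theta)$ under the three embeddings into $\mathbb{C}$. The coordinates of $\xi$ in the basis $1,\theta,\theta^2$ are $O(\max_j|\xi_j|)$, so for all $B>0$,
\begin{equation}\label{eq:box}
|\{\xi\in R\setminus\{0\}:\max_j|\xi_j|\leq B\}|\ll B^3.
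\end{equation}
If $d\mid n^3-a$, then the ideal $(d,n-\theta)$ is the kernel of the map $R\to\Z/d\Z$ sending $\theta$ to $n$. It therefore has index $d$, and it determines $n$ modulo $d$.

\begin{lemma}\label{lem:pigeon}
There is an integer $H\geq1$ such that every ideal $I\subseteq R$ of finite index $d$ contains an element $\lambda$ with
$$HI\subseteq\lambda R\qquad\text{and}\qquad|\lambda_j|\asymp d^{1/3}\quad(j=1,2,3).$$
Consequently $\sum_{d\leq D}\rho(d)\ll D$.
\end{lemma}

\begin{proof}
There are more than $d$ elements $u+v\theta+w\theta^2\in R$ with $0\leq u,v,w\leq d^{1/3}$. Two of them are congruent modulo $I$, and their difference is a non-zero $\lambda\in I$ with $|\lambda_j|\ll d^{1/3}$. Since
$$|\lambda_1\lambda_2\lambda_3|=[R:\lambda R]=d\,[I:\lambda R],$$
we get $|\lambda_j|\gg d^{1/3}$, and $[I:\lambda R]\leq C$ for an integer $C$ depending only on $a$. Take $H=C!$.

For $d\leq D$ there are $O(D)$ possible $\lambda$, by \eqref{eq:box}. Given $\lambda$, the inclusions $\lambda R\subseteq I\subseteq H^{-1}\lambda R$ leave at most as many choices for $I$ as there are subgroups of $(\Z/H\Z)^3$. Thus $R$ has $O(D)$ ideals of index at most $D$, which gives the last assertion.
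\end{proof}

By \eqref{eq:monic}, every $m\in\cA$ has $\rho(m)>0$. So the next result contains the upper bound of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:upper}
Let $\cM$ be the set of square-free $m\leq N$ with $\rho(m)>0$. Then $|\cM|\ll N/(\log N)^{1/3}$ for $N\geq3$.
\end{proposition}

\begin{proof}
Let $s=1+1/\log N$, and let $\chi$ be the non-trivial character modulo $3$. Lemma~\ref{lem:pigeon} and partial summation give
$$\prod_p\bigl(1+\rho(p)p^{-s}\bigr)\leq\sum_{d\geq 1}\rho(d)d^{-s}\ll\log N.$$
Also $\zeta(s)\ll\log N$, and $L(s,\chi)=(1-2^{-s})+(4^{-s}-5^{-s})+\cdots\geq1/2$. Taking logarithms of these three Euler products, we find
$$\sum_p\frac{\rho(p)+1-\chi(p)}{p^s}\leq2\log\log N+O(1).$$
Let $p\nmid3a$. Then $\rho(p)=1$ if $\chi(p)=-1$, and $\rho(p)\in\{0,3\}$ if $\chi(p)=1$. So the numerator above is $3$ when $\rho(p)>0$ and is $0$ otherwise. Hence
$$\sum_{d\in\cM}\frac1d\ll\sum_{d\in\cM}\frac1{d^s}\leq\exp\Bigl(\sum_{\rho(p)>0}p^{-s}\Bigr)\ll(\log N)^{2/3}.$$
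Every divisor of an element of $\cM$ lies in $\cM$. Writing $m=dp$ and using Chebyshev's estimate, we obtain
$$\sum_{m\in\cM}\log m=\sum_{m\in\cM}\sum_{p\mid m}\log p\leq\sum_{d\in\cM}\sum_{p\leq N/d}\log p\ll N(\log N)^{2/3}.$$
The left side is at least $\frac12(|\cM|-\sqrt N)\log N$, and the result follows.
\end{proof}

The following estimate takes the place of Hooley's theorem.

\begin{proposition}\label{prop:large}
Let $x$ be sufficiently large in terms of $a$, and let $z\geq3a$. The number of integers $n\in[x,2x]$ such that $p^2\mid n^3-a$ for some prime $p>z$ is $O(x^3/z^2)$.
\end{proposition}

\begin{proof}
For each such $n$ choose such a prime $p$, and put $I=(p,n-\theta)$. We have
$$3n^2(n-\theta)\equiv(n^2+n\theta+\theta^2)(n-\theta)=n^3-a\equiv0\mod I^2.$$
Since $p(n-\theta)\in I^2$ and $p\nmid3n^2$, it follows that $n-\theta\in I^2$. Choose $\lambda\in I$ as in Lemma~\ref{lem:pigeon}. Then
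$$\mu=H^2(n-\theta)/\lambda^2$$
is a non-zero element of $R$ with $|\mu_j|\ll xz^{-2/3}$. By \eqref{eq:box} there are $O(x^3/z^2)$ possibilities for $\mu$. Let $\sqrt{n-\theta_j}$ denote the square root with positive real part. The vector
\begin{equation}\label{eq:vector}
\bigl(\sqrt{n-\theta_j}\,/\lambda_j\bigr)_{j=1,2,3}
\end{equation}
is determined by $\mu$ up to three signs, so it too takes $O(x^3/z^2)$ values. It remains to show that this vector determines $n$.

Suppose that $(n,\lambda)$ and $(n',\lambda')$ give the same vector \eqref{eq:vector}. Then the element $\gamma=(n-\theta)\lambda'/\lambda$ of $\Q(\theta)$ satisfies
$$\gamma_j=\sqrt{n-\theta_j}\sqrt{n'-\theta_j}=\sqrt{nn'}-\frac{n+n'}{2\sqrt{nn'}}\,\theta_j+O(1/x)\qquad(j=1,2,3).$$
It is an algebraic integer, because $\gamma^2=(n-\theta)(n'-\theta)$. As $\sum_j\theta_j=\sum_j\theta_j^2=0$, the rational integer $\Tr(\theta\gamma)$ is $O(1/x)$, and so it is $0$ for large $x$.

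Write $\gamma=u+v\theta+w\theta^2$ with $u,v,w\in\Q$. Then $\Tr(\theta\gamma)=3aw$, so $w=0$. Since $\theta$ has degree $3$, the relation $(n-\theta)(n'-\theta)=(u+v\theta)^2$ forces the identity $(n-T)(n'-T)=(u+vT)^2$ in $\Q[T]$. Hence $n=n'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only the lower bound remains. Put $x=\frac12(N/k)^{1/3}$. We consider $m=kX^3-c$, where $X\in[x,2x]$ runs through the following class modulo $6$.
\begin{itemize}
\item If $c=9$ or $k^2\equiv1$ mod $9$, take $X\equiv2k$ mod $6$. Then $kX\equiv-1$ mod $3$, so $k^2m\equiv-1-ck^2$ mod $9$. This residue is $-1$ if $c=9$ and $-2$ if $c=1$.
\item Otherwise, take $X\equiv0$ mod $6$. Then $m\equiv-1$ mod $9$, and $k^2m\equiv-k^2\not\equiv\pm1$ mod $9$.
\end{itemize}
In each case $m$ is coprime to $6k$ and satisfies the condition modulo $9$ in the definition of $\cA$. Also $1<m\leq N$ for large $N$, and \eqref{eq:thue} holds with $Y=1$. Thus $m\in\cA$ unless $p^2\mid m$ for some $p\geq5$.

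For $p\geq5$, the congruence $kX^3\equiv c$ mod $p^2$ has at most three solutions: there are none if $p\mid k$, and otherwise Hensel's lemma applies. We use this for $p\leq z=x\sqrt{\log x}$. For $p>z$ we apply Proposition~\ref{prop:large} to $n=kX\in[kx,2kx]$. Since $\sum_{j\geq5}j^{-2}<1/4$, the number of $X$ that we lose is at most
$$\sum_{5\leq p\leq z}3\Bigl(\frac{x}{6p^2}+1\Bigr)+O\Bigl(\frac{x^3}{z^2}\Bigr)\leq\frac x8+O\Bigl(\frac{x}{\sqrt{\log x}}\Bigr).$$
We began with $x/6+O(1)$ values of $X$. So at least $x/24-o(x)$ remain, and they give distinct elements of $\cA\cap[1,N]$.
\end{proof}

For Theorem~\ref{thm:abc} we assume the ABC Conjecture in the following form.

\begin{conjecture}\label{conj:abc}
For every $\delta>0$, all coprime non-zero integers $A_1,A_2,A_3$ with sum $0$ satisfy $\max_i|A_i|\ll_\delta\prod_{p\mid A_1A_2A_3}p^{1+\delta}$.
\end{conjecture}

\begin{proof}[Proof of Theorem~\ref{thm:abc}]
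Let $m\in\cA$ with $c<m\leq N$, let $(X,Y)$ solve \eqref{eq:thue}, and put $y=|Y|$. We have $X\neq0$ because $m>c$, and $y\neq0$ because $a$ is not a cube. Thus $|X|\ll m^{1/3}y$. Divide the three terms of \eqref{eq:thue} by their greatest common divisor, which is at most $9$. Conjecture~\ref{conj:abc} then gives
$$my^3\ll_\delta(m|X|y)^{1+\delta}\ll_\delta(m^{4/3}y^2)^{1+\delta}.$$
Taking $\delta$ small, we get $y\leq B$ for some $B\ll_\epsilon N^{1/3+\epsilon}$.

Next, $y$ is coprime to $a$. Indeed $\gcd(y,k)$ divides $\gcd(c,k)=1$, and if $c=9$ then $3\mid y$ would give $3\mid X$ and $27\mid c$. It follows that $\rho(y^3)\leq3\rho(y)$: at primes other than $3$ roots lift uniquely, and modulo a power of $3$ a unit has at most three cube roots, the unit group being cyclic.

By \eqref{eq:monic}, for given $y$ the integer $kX=O(N^{1/3}y)$ therefore lies in one of at most $3\rho(y)$ classes modulo $y^3$. The pair $(X,Y)$ determines $m$, so Lemma~\ref{lem:pigeon} gives
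$$|\cA\cap[1,N]|\ll1+\sum_{y\leq B}\rho(y)\Bigl(\frac{N^{1/3}}{y^2}+1\Bigr)\ll N^{1/3}+B.$$
This is the required bound.
\end{proof}

\section{The function field case}

Fix $F$ and $g$ as in Theorem~\ref{thm:ff}. Implied constants may depend on both. From now on $p\neq3$ is the characteristic of $F$, and $U'$ denotes the derivative of $U\in F[t]$.

\begin{proposition}\label{prop:ffthue}
Let $h\in F[t]$ be square-free and coprime to $g$. Then $h\in\cU_g$ if and only if there are $X,Y\in F[t]$ and $c\in F^*$ with
\begin{equation}\label{eq:ffthue}
gX^3-hY^3=c.
\end{equation}
\end{proposition}

\begin{proof}
Let $\alpha^3=g^2h$ and $\beta=\alpha^2/g$, so that $\beta^3=gh^2$. The $F[t]$-span of $1,\alpha,\beta$ is an order of discriminant $-27g^2h^2$, hence maximal at the primes not dividing $gh$. At a prime dividing $h$ or $g$, the element $\alpha$ or $\beta$ respectively satisfies an Eisenstein cubic, so the order is maximal there too. As in Proposition~\ref{prop:thue}, for $\xi\in X\alpha+Y\beta+F[t]$ the determinant of $1,\xi,\xi^2$ is $gX^3-hY^3$. The element $\xi$ is a generator exactly when this is a unit.
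\end{proof}

The next lemma combines the removal of $p$-th powers from \cite{AN21} with the derivative argument that underlies the Mason--Stothers theorem.

\begin{lemma}\label{lem:small}
For every non-constant $h\in\cU_g$, equation \eqref{eq:ffthue} has a solution $(X,Y,c)$ with $Y\neq0$ and $3\deg Y<\deg h+2\deg g$.
\end{lemma}

\begin{proof}
Take any solution. As $g$ and $h$ are non-constant, $XY\neq0$. Write $gX^3=U^Q$, where $Q\geq1$ is the largest possible power of $p$. Since $F$ is perfect, $U'\neq0$, and $hY^3=V^Q$ with $V=U-c^{1/Q}$.

Choose $e\in\{1,2\}$ with $eQ\equiv1$ mod $3$. Modulo cubes in $F(t)^*$ we have $U\equiv U^{eQ}\equiv g^e$, and likewise $V\equiv h^e$. Thus $U=g^eX_1^3$ and $V=h^eY_1^3$, where $X_1,Y_1$ are polynomials because $g^e,h^e$ are cube-free.

The polynomials $U,V$ are coprime, and they have the same degree $D$ and the same derivative. Therefore $(gh)^{e-1}(X_1Y_1)^2$ divides $U'$. With $G=\deg(gh)$, this gives
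$$(e-1)G+\tfrac23(2D-eG)<D,\qquad\text{that is,}\qquad D<(3-e)G.$$
Since $2D=\deg(UV)\geq eG$, we must have $e=1$. Then $(X_1,Y_1,c^{1/Q})$ solves \eqref{eq:ffthue}, and $\deg h+3\deg Y_1=D<2G$, as required.
\end{proof}

For $c\in F^*$ and non-zero $Y\in F[t]$, let $\rho_c(Y)$ be the number of solutions of $Z^3\equiv cg^2$ mod $Y$. The proof of Lemma~\ref{lem:pigeon} carries over as follows.

\begin{lemma}\label{lem:ffpigeon}
For $d\geq0$ we have $\sum_{\deg Y=d}\rho_c(Y)\ll q^d$.
\end{lemma}

\begin{proof}
Put $a=cg^2$, which is not a cube, and let $R=F[t][\theta]$ with $\theta^3=a$. A monic $Y$ of degree $d$ and a root $Z$ modulo $Y$ are determined by the ideal $I=(Y,Z-\theta)$, which has codimension $d$ over $F$. By counting dimensions, $I$ contains a non-zero $\lambda=u+v\theta+w\theta^2$ with $u,v,w\in F[t]$ of degree at most $d/3$. There are at most $q^{d+3}$ such $\lambda$.

The codimension of $\lambda R$ is the degree of the norm $u^3+av^3+a^2w^3-3auvw$, which is at most $d+2\deg a$. So $\dim_F(I/\lambda R)\leq2\deg a$. Hence $I/\lambda R$ is killed by the product $H$ of all monic polynomials of degree at most $2\deg a$. Thus $\lambda R\subseteq I\subseteq H^{-1}\lambda R$, which leaves $O(1)$ choices of $I$ for each $\lambda$.
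\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ff}]
We begin with the lower bound. Let $\ell$ be the largest integer for which $\deg g+3q+3\ell$ is at most $N$ and is not divisible by $p$. Since $p\neq3$, we have $\ell=N/3+O(1)$. For monic $W$ of degree $\ell$, put
$$X=(t^q-t)W\qquad\text{and}\qquad h=gX^3-1.$$
These $q^\ell$ polynomials $h$ are distinct, coprime to $g$, and of degree at most $N$. By Proposition~\ref{prop:ffthue}, the square-free ones lie in $\cU_g$.

Suppose that $P^2\mid h$, where $P$ is monic and irreducible of degree $d$. Then $P\nmid gX$, so $d\geq2$. Also $P$ divides $h'=X^2(g'X+3gX')$, which is non-zero because $p\nmid\deg h$. Hence $P\mid g'X+3gX'$ and $d\leq\ell+q+\deg g$. For each $P$, Hensel's lemma confines $W$ to at most three classes modulo $P^2$, and there are at most $q^d/d$ choices of $P$ of degree $d$. So the number of $W$ that we lose is at most
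$$\sum_{2\leq d\leq\ell+q+\deg g}\frac{3q^d}{d}\bigl(q^{\ell-2d}+1\bigr)\leq\frac32q^\ell\sum_{d\geq2}2^{-d}+O\Bigl(\frac{q^\ell}{\ell}\Bigr)=\Bigl(\frac34+o(1)\Bigr)q^\ell.$$
This proves the lower bound.

For the upper bound we may assume that $h$ is non-constant. By Lemma~\ref{lem:small}, it suffices to count the triples $(X,Y,c)$ that solve \eqref{eq:ffthue} for some $h$ of degree at most $N$ and have $0\leq d=\deg Y\leq N/3+O(1)$. Fix $c$ and $Y$. The polynomial $Z=gX$ has degree at most $N/3+d+O(1)$ and satisfies $Z^3\equiv cg^2$ mod $Y^3$. As $Y$ is coprime to $g$ and $p\neq3$, Hensel's lemma gives $\rho_c(Y^3)=\rho_c(Y)$. By Lemma~\ref{lem:ffpigeon}, the number of triples is
$$\ll\sum_{c\in F^*}\ \sum_{d\leq N/3+O(1)}\ \sum_{\deg Y=d}\rho_c(Y)\bigl(q^{N/3-2d}+1\bigr)\ll\sum_{d\leq N/3+O(1)}\bigl(q^{N/3-d}+q^d\bigr),$$
and the last sum is $O(q^{N/3})$.
\end{proof}

\section{Further Questions}

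The count in the proof of Theorem~\ref{thm:abc} shows, without ABC, that only $O(N^{1/3}+B)$ integers $m\in[1,N]$ admit a solution of \eqref{eq:thue} with $|Y|\leq B$. Closing the gap in Theorem~\ref{thm:main} is therefore a matter of controlling large solutions. Our arguments do not give the unconditional power saving asked for in \cite[Question~4.1(c)]{AN21}. Theorem~\ref{thm:ff} suggests the following.

\begin{question}
\begin{itemize}
\item[(a)] Is $|\cA\cap[1,N]|=O_k(N^{1/3})$?
\smallskip
\item[(b)] Does $q^{-N/3}|\{h\in\cU_g:\deg h\leq N\}|$ converge as $N\to\infty$ in a fixed class modulo $3$?
\end{itemize}
\end{question}

\begin{thebibliography}{Ram92}

\bibitem[ABS]{ABS} L.~Alp\"oge, M.~Bhargava, and A.~Shnidman, \emph{A positive proportion of cubic fields are not monogenic yet have no local obstruction to being so}, arXiv:2011.01186.

\bibitem[AN21]{AN21} Z.~S. Aygin and K.~D. Nguyen, \emph{Monogenic pure cubics}, J. Number Theory \textbf{219} (2021), 356--367. Numbering as in arXiv:2009.02442.

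\bibitem[Bar]{Bar} M.~Bardestani, \emph{The density of a family of monogenic number fields}, arXiv:1202.2047.

\bibitem[Cha]{Cha} S.~Chan, \emph{Integral points on the congruent number curve}, arXiv:2004.03331.

\bibitem[Erd53]{Erd53} P.~Erd\H{o}s, \emph{Arithmetical properties of polynomials}, J. London Math. Soc. \textbf{28} (1953), 416--425.

\bibitem[Ga\'a19]{Gaa19} I.~Ga\'al, \emph{Diophantine equations and power integral bases}, 2nd ed., Birkh\"auser, 2019.

\bibitem[HT88]{HT88} R.~R. Hall and G.~Tenenbaum, \emph{Divisors}, Cambridge University Press, 1988.

\bibitem[HB13]{HB13} D.~R. Heath-Brown, \emph{Power-free values of polynomials}, Q. J. Math. \textbf{64} (2013), 177--188.

\bibitem[Hel04]{Hel04} H.~A. Helfgott, \emph{On the square-free sieve}, Acta Arith. \textbf{115} (2004), 349--402.

\bibitem[Hoo67]{Hoo67} C.~Hooley, \emph{On the power free values of polynomials}, Mathematika \textbf{14} (1967), 21--26.

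\bibitem[Hoo68]{Hoo68} C.~Hooley, \emph{On the square-free values of cubic polynomials}, J. Reine Angew. Math. \textbf{229} (1968), 147--154.

\bibitem[Mar18]{Mar18} D.~A. Marcus, \emph{Number fields}, 2nd ed., Springer, 2018.

\bibitem[Nai76]{Nai76} M.~Nair, \emph{Power free values of polynomials}, Mathematika \textbf{23} (1976), 159--183.

\bibitem[ND26]{ND26} K.-H. Nguyen-Dang, \emph{Eisenstein-prime obstruction sieve for monogenicity}, arXiv:2602.10488.

\bibitem[OAI26]{OAI26} OpenAI, \emph{Squarefree values of quartics and power-free values of polynomials}, preprint, September 2026, github.com/openai/math.

\bibitem[Poo03]{Poo03} B.~Poonen, \emph{Squarefree values of multivariable polynomials}, Duke Math. J. \textbf{118} (2003), 353--373.

\bibitem[Ram92]{Ram92} K.~Ramsay, \emph{Square-free values of polynomials in one variable over function fields}, Internat. Math. Res. Notices (1992), no.~4, 97--102.

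\bibitem[Reu15]{Reu15} T.~Reuss, \emph{Power-free values of polynomials}, Bull. Lond. Math. Soc. \textbf{47} (2015), 270--284.

\end{thebibliography}

\end{document}
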